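\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, url, hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo:compl}{Theorem~\ref{completeness}}
\newtheorem*{theo:birk}{Theorem~\ref{birkhoff}}
\newtheorem*{theo:main}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{exams}[theo]{Examples}

\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\id{\operatorname{id}}
\newcommand\op{\operatorname{op}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Pos{\mathbf{Pos}}
\newcommand\Met{\mathbf{Met}}
\newcommand\CMet{\mathbf{CMet}}
\newcommand\CPO{\omega\text{-}\mathbf{CPO}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Gpd{\mathbf{Gpd}}
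\newcommand\Gra{\mathbf{Gra}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\Ban{\mathbf{Ban}}
\newcommand\cv{\mathcal V}
\newcommand\cl{\mathcal L}
\newcommand\ct{\mathcal T}
\newcommand\cu{\mathcal U}
\newcommand\LL{\mathbb L}
\newcommand\EE{\mathbb E}


\begin{document}
\title[Birkhoff's theorems and the axiom of choice]
{Birkhoff's theorems and the axiom of choice\\ in enriched universal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what becomes of Birkhoff's variety theorem and of his completeness theorem in the enriched universal algebra of Rosick\'y and Tendas. For an extensive or additive base $\cv$, the variety theorem holds for all finitary languages if and only if $\cv$ satisfies an internal {\em axiom of choice}. Under a mild further condition, the same is true of the completeness theorem. Both theorems fail over posets, metric spaces, categories, simplicial sets and abelian groups. One more term constructor, {\em gluing} along colimits of arities, restores them: it yields a sound and complete deduction system, and a variety theorem, for every language over every locally presentable base.
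\end{abstract}
\keywords{Enriched categories, Universal algebra, Equational logic, Birkhoff variety, Axiom of choice}
\subjclass{18D20, 03C05, 18C05, 08B05}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Universal algebra begins with two theorems of Birkhoff~\cite{Bi}. The {\em variety theorem} says that a class of algebras is defined by equations exactly when it is closed under products, subalgebras and quotients. The {\em completeness theorem} says that an equation true in all models of a theory can be derived from its axioms by a few elementary rules. Both extend to infinitary operations~\cite{Sl}.

Analogues were later found for algebras in posets~\cite{Bl}, complete posets~\cite{ANR} and metric spaces~\cite{MPP,MPP1}. A uniform theory of operations and equations over a base of enrichment $\cv$ goes back to Kelly and Power~\cite{KP}, and Rosick\'y and Tendas~\cite{RT} gave it a syntax in the style of Birkhoff. Their function symbols have an input arity $X$ and an output arity $Y$ in $\cv$, and are interpreted as morphisms $A^X\to A^Y$. They prove the variety theorem for those languages $\LL$ for which strong epimorphisms of $\LL$-structures are regular. They do not consider deduction. A general deduction system was proposed by Fiore and Hur~\cite{FH,F}; it is sound, and is known to be complete in particular cases.

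This leaves two basic questions. Can the hypothesis of the variety theorem be dropped? Does enriched equational logic have a complete calculus? We answer both, and the answers come from one observation. Consider categories with three chosen arrows $a,b,c$. The composite $ba$ is not a term of this language, but it acquires a meaning once the equation $\operatorname{cod}a=\operatorname{dom}b$ is imposed. So equations create new terms, and these are needed both to define classes and to carry out proofs. Over $\Set$ this goes unnoticed, because a tuple in a quotient can be lifted by choosing representatives.

{\bf Contents of the paper.} In Section~\ref{glued-section} we add one constructor to the terms of \cite{RT}: a family of terms may be {\em glued} along a colimit of their output arities. The result is defined in those structures in which the family is compatible. Section~\ref{deduction} gives a deduction system for such terms and constructs free models from them. The next two results hold for every language over every base which is locally presentable as a closed category.

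\begin{theo:compl}
A glued equation holds in all models of a glued theory $\EE$ if and only if it is derivable from $\EE$.
\end{theo:compl}

\begin{theo:birk}
A class of $\LL$-structures is closed under products, powers, substructures and $\cv$-split quotients if and only if it is defined by glued equations.
\end{theo:birk}

In Section~\ref{choice-section} we find out when gluing is needed. Call $e\colon A\to B$ {\em locally split} if the object of sections of $e$ maps epimorphically to the unit of $\cv$. Our main result is the following; here $\cv$ is locally $\lambda$-presentable as a closed category, and extended equations are the equations of~\cite{RT}.

\begin{theo:main}
Let $\cv$ be extensive or additive. Assume that $\lambda=\omega$, or that $\cv$ is a topos or an abelian category. The following are equivalent:
\begin{enumerate}
\item for every $\lambda$-ary $\LL$, every Birkhoff subcategory of $\Str(\LL)$ is defined by extended equations;
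\item for every $\lambda$-ary $\LL$, every $\lambda$-Birkhoff subcategory of $\Str(\LL)$ is defined by $\lambda$-ary extended equations;
\item for every $\lambda$-ary $\LL$, strong epimorphisms in $\Str(\LL)$ are regular;
\item every regular epimorphism between $\lambda$-presentable objects of $\cv$ is locally split.
\end{enumerate}
They imply the following condition, and are equivalent to it if $\cv$ satisfies {\rm(D)}:
\begin{enumerate}\setcounter{enumi}{4}
\item the elementary rules are complete for every $\lambda$-ary theory.
\end{enumerate}
\end{theo:main}

The elementary rules include those of Fiore and Hur. Condition (D), stated before the theorem, holds in toposes, abelian categories, $\Pos$ and $\Cat$. Thus the hypothesis of \cite{RT}, asked of all languages, is necessary as well as sufficient, and it is an axiom of choice. Over a Grothendieck topos, each of Birkhoff's theorems is equivalent to the internal axiom of choice. Over a commutative ring, each of their finitary versions is equivalent to von Neumann regularity. Both fail over $\Pos$, $\Met$, $\CPO$, $\Cat$, $\SSet$ and $\Ab$. For bases outside the hypotheses of Theorem~\ref{main} we prove separate implications but no equivalence. Appendix~\ref{banach} answers a question of \cite{RT} on Banach spaces.

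Terms which are only partially defined are not new. They are the basis of partial Horn logic~\cite{PV}, in which Kawase~\cite{Ka} proved a variety theorem for unenriched algebras over a locally finitely presentable category. Ford, Milius and Schr\"oder~\cite{FMS} use them in a complete calculus over categories of relational structures. Closest to ours are the terms of Tendas~\cite{T}, which come with a notion of interpretability and lead to a variety theorem over $\Cat$. There are also variety and completeness theorems in which equations are replaced by morphisms \cite{M,MU,AHS}. Our proofs in Sections~\ref{deduction} and~\ref{birkhoff-section} adapt the usual term model and the reflection argument of Manes~\cite{M}. The role of choice in constructing free infinitary algebras was studied by Blass~\cite{Bla}. We know of no earlier form of Theorem~\ref{main}.

\section{Background notions}

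\subsection{Enrichment}

We fix a symmetric monoidal closed category $\cv=(\cv_0,\otimes,I)$ which is locally $\lambda$-presentable as a closed category~\cite{Kel}. Thus $\cv_0$ is locally $\lambda$-presentable, and the full subcategory $\cv_\lambda$ of $\lambda$-presentable objects, which we treat as small, contains $I$ and is closed under $\otimes$. The same then holds for each larger regular cardinal. We write $A^X$ for the internal hom, and suppress associativity and unit isomorphisms. For $X\in\cv_\lambda$ the functor $(-)^X$ preserves $\lambda$-filtered colimits. We use two standard facts about locally presentable categories~\cite[Chapter~1]{AR}.
\begin{enumerate}
\item[(F1)] The assignment $A\mapsto\cv_0(-,A)$ identifies $\cv_0$ with the category of functors $\cv_\lambda^{\op}\to\Set$ sending $\lambda$-small colimits to limits. In particular, a subfunctor of $\cv_0(-,A)$ is represented by a subobject of $A$ if it contains a morphism whenever it contains its restrictions along some $\lambda$-small colimit cocone.
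\item[(F2)] Every parallel pair in $\cv$ is a $\lambda$-filtered colimit of parallel pairs in $\cv_\lambda$. Its coequalizer is the colimit of their coequalizers.
\end{enumerate}

Given $\varphi\colon A^X\to A^Y$ and $a\colon Z\otimes X\to A$, we denote by
$$\varphi\cdot a\colon Z\otimes Y\to A$$
the transpose of the composite $Z\to A^X\to A^Y$. By (F1), to give $\varphi$ is to give the operation $a\mapsto\varphi\cdot a$ naturally in $Z\in\cv_\lambda$.

The base is {\em extensive} if finite coproducts in $\cv_0$ are disjoint and stable under pullback. When we call it additive, abelian or a topos we also refer to $\cv_0$; the monoidal structure is arbitrary.

\subsection{Languages and extended terms}

We recall what we need from \cite{RT}. A {\em $\lambda$-ary language} $\LL$ is a set of function symbols $f:(X,Y)$ with $X,Y\in\cv_\lambda$. An {\em $\LL$-structure} is an object $A$ with a morphism $f_A\colon A^X\to A^Y$ for each symbol, and homomorphisms commute with these. The $\cv$-category $\Str(\LL)$ is locally $\lambda$-presentable. Its forgetful functor to $\cv$ is monadic and preserves $\lambda$-filtered colimits \cite[3.5]{RT}. We omit this functor from the notation, and write $F$ for its left adjoint and $\eta$ for the unit.

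An {\em extended term} of arity $(X,Y)$ is a morphism $t\colon Y\to FX$ in $\cv$; it is {\em $\lambda$-ary} if $X,Y\in\cv_\lambda$. It has interpretations $t_A\colon A^X\to A^Y$ which are $\cv$-natural in the structure $A$, and it is recovered as $t=t_{FX}\cdot\eta$. Function symbols are extended terms, and so is each morphism $g\colon Y\to X$, with $g_A=A^g$. Extended terms have composites $s(t)$, interpreted as $s_At_A$. They also have powers $t^Z$, of arity $(Z\otimes X,Z\otimes Y)$, interpreted as $(t_A)^Z$. An {\em extended equation} $(s=t)$ holds in $A$ if $s_A=t_A$.

A {\em Birkhoff subcategory} of $\Str(\LL)$ is a full replete subcategory closed under products, powers, substructures (that is, subobjects), and quotients by homomorphisms which are split epimorphisms in $\cv$. It is {\em $\lambda$-Birkhoff} if it is also closed under $\lambda$-filtered colimits.

\begin{theo}[{\cite[6.5 and 6.7]{RT}}]\label{RT}
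Let $\LL$ be $\lambda$-ary and assume that strong epimorphisms in $\Str(\LL)$ are regular. Then Birkhoff subcategories are exactly the classes defined by extended equations, and $\lambda$-Birkhoff subcategories are exactly those defined by $\lambda$-ary extended equations.
\end{theo}

\section{Glued terms}\label{glued-section}

Let $\LL$ be a $\lambda$-ary language. In the definition below, the shapes of diagrams are taken from a set of representatives of the $\lambda$-small categories, so that terms form a set.

\begin{defi}\label{terms}
The {\em $\lambda$-ary glued terms} are generated as follows, all arities being in $\cv_\lambda$.
\begin{enumerate}
\item A morphism $g\colon Y\to X$ is a term of arity $(X,Y)$.
\item A symbol $f:(X,Y)$ is a term of arity $(X,Y)$.
\item If $t:(X,Y)$ and $Z\in\cv_\lambda$, then $t^Z:(Z\otimes X,Z\otimes Y)$.
\item If $t:(X,Y)$ and $s:(Y,W)$, then $s(t):(X,W)$.
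\item Let $D$ be a $\lambda$-small diagram in $\cv_\lambda$ with a colimit cocone $(c_i\colon D_i\to Y)_i$. If $t_i:(X,D_i)$ for each $i$, then $\langle t_i\rangle_c:(X,Y)$.
\end{enumerate}
The {\em compatibility equations} of $\langle t_i\rangle_c$ are the equations $D_d(t_j)=t_i$, one for each arrow $d\colon i\to j$ of the shape, identities included. The {\em presuppositions} of a term or of an equation are the compatibility equations of all its subterms of the form (5).
\end{defi}

\begin{defi}
Let $A$ be a structure. Terms of the forms (1)--(4) are {\em defined} in $A$ when their immediate subterms are, and are then interpreted in the same way as extended terms. The term $\langle t_i\rangle_c$ is defined in $A$ when all the $t_i$ are defined and the morphisms $(t_i)_A\colon A^X\to A^{D_i}$ form a cone. It is then interpreted as the induced morphism
$$A^X\longrightarrow\textstyle\lim_iA^{D_i}\cong A^Y.$$
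A {\em glued equation} $(s=t)$ holds in $A$ if both sides are defined and $s_A=t_A$. A {\em $\lambda$-ary glued theory} is a set $\EE$ of $\lambda$-ary glued equations, and $\Mod(\EE)$ is the full subcategory of its models.
\end{defi}

An equation which holds in $A$ has all its presuppositions holding in $A$. The terms of \cite[4.1]{RT} are obtained by gluing along coproducts only, and are defined in every structure.

\begin{exam}\label{cat-example}
Let $\cv=\Cat$, and write $\mathbf 2$ and $\mathbf 3$ for the chains with two and three objects. A structure for three symbols $a,b,c:(0,\mathbf 2)$ is a category with three chosen arrows. Since $\mathbf 3$ is the pushout of two copies of $\mathbf 2$ over a point, gluing $a$ and $b$ gives a term $\langle a,b\rangle:(0,\mathbf 3)$. It is defined when $\operatorname{cod}a=\operatorname{dom}b$. If $m\colon\mathbf 2\to\mathbf 3$ is the long arrow, the equation $m(\langle a,b\rangle)=c$ says that $ba$ exists and equals $c$.
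\end{exam}

\begin{lemma}\label{natural}
Let $t:(X,Y)$ be a glued term.
\begin{enumerate}
\item If $t$ is defined in $A$ and $B$, then $h^Yt_A=t_Bh^X$ for every homomorphism $h\colon A\to B$.
\item If $t$ is defined in $A$, then it is defined in each power $A^Z$, where it is interpreted as $(t_A)^Z$ up to the symmetry isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on $t$. In the gluing step, (1) holds because the morphisms $B^{c_i}$ are jointly monic, and (2) because $(-)^Z$ preserves limits.
\end{proof}

\section{Deduction}\label{deduction}

\begin{defi}\label{rules}
Let $\EE$ be a $\lambda$-ary glued theory. The equations {\em derivable} from $\EE$ are generated by the rules below. A term $t$ is {\em well formed} if $t=t$ is derivable. In (3), (4) and (6), the terms $r,s,t$ are required to be well formed.
\begin{enumerate}\setcounter{enumi}{-1}
\item {\em Axioms.} The equations of $\EE$ and their presuppositions.
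\item {\em Equality.} Morphisms and symbols are equal to themselves. Equality is symmetric and transitive.
\item {\em Congruence.} From $t=t'$ infer $t^Z=t'^Z$. From $s=s'$ and $t=t'$ infer $s(t)=s'(t')$.
\item {\em Composition.} $r(s(t))=(r(s))(t)$ and $\id(t)=t=t(\id)$. For composable morphisms, $h(g)=gh$.
\item {\em Powers.} For $t:(X,Y)$ and morphisms $g$ and $z\colon Z'\to Z$,
\begin{gather*}
g^Z=Z\otimes g,\qquad (s(t))^Z=s^Z(t^Z),\qquad t^I=t,\qquad (t^{Z'})^Z=t^{Z\otimes Z'},\\
(z\otimes Y)(t^Z)=t^{Z'}(z\otimes X).
\end{gather*}
\item {\em Gluing.} From the compatibility equations of $t=\langle t_i\rangle_c$ infer $t=t$, and $c_i(t)=t_i$ for each $i$.
\item {\em Locality.} For a $\lambda$-small colimit cocone $(c_i)$, from $c_i(s)=c_i(t)$ for all $i$ infer $s=t$.
\end{enumerate}
\end{defi}

Each rule preserves validity in any given model of $\EE$, so the system is sound. In particular, well formed terms are defined in all models. Each rule has fewer than $\lambda$ premises, so derivations are finite when $\lambda=\omega$.

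\begin{lemma}\label{presup}
The presuppositions of a derivable equation are derivable, and a term whose presuppositions are derivable is well formed. Hence subterms of well formed terms are well formed.
\end{lemma}
\begin{proof}
The first claim follows by induction on derivations. The axioms are closed under presuppositions. In the other rules, a presupposition of the conclusion is a presupposition of a premise, or else is a premise of (5). The second claim follows by induction on terms, using (1), (2) and (5).
\end{proof}

\subsection{Main results}

Write $\ct(X,Y)$ for the set of well formed terms of arity $(X,Y)$ modulo derivable equality.

\begin{propo}\label{term-model}
For each $X\in\cv_\lambda$ there is a model $M_X$ of $\EE$ and a morphism $\eta\colon X\to M_X$ such that $t\mapsto t_{M_X}\cdot\eta$ is a bijection
$$\ct(X,Y)\cong\cv_0(Y,M_X)$$
for every $Y\in\cv_\lambda$. It is the free model of $\EE$ on $X$.
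\end{propo}
\begin{proof}
By (2) and (3), $\ct(X,-)$ is a functor $\cv_\lambda^{\op}\to\Set$, with $y\colon Y'\to Y$ acting by $t\mapsto y(t)$. By (5) and (6) it sends $\lambda$-small colimits to limits. So by (F1) it is represented by an object $M$, and we identify $\cv_0(Y,M)$ with $\ct(X,Y)$.

For a well formed $t:(Y,W)$, define $t^*\colon M^Y\to M^W$ by
$$t^*\cdot r=t^Z(r)\qquad\text{for }r\in\ct(X,Z\otimes Y).$$
This is natural in $Z$ by the last law in (4). By (2), derivably equal terms give the same morphism. The first, second and fourth laws in (4) give
$$g^*=M^g,\qquad (s(t))^*=s^*t^*,\qquad (t^{Z'})^*=(t^*)^{Z'}.$$
Make $M$ a structure by putting $f_M=f^*$.

We claim that each well formed $t$ is defined in $M$, with $t_M=t^*$. By Lemma~\ref{presup} we may use induction on $t$, and the formulas above leave only the case $t=\langle t_i\rangle_c$. Its compatibility equations are derivable, so the $t_i^*=(t_i)_M$ form a cone, and $t$ is defined. From $c_i(t)=t_i$ we get $M^{c_i}t^*=t_i^*$ for all $i$, whence $t^*=t_M$.

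It follows that $M$ satisfies every derivable equation, and so is a model. Let $\eta$ be the class of $\id_X$. Then $t_M\cdot\eta$ is the class of $t^I(\id_X)$, which is the class of $t$. This gives the bijection.

Finally, let $A$ be a model and $a\colon X\to A$ a morphism. By soundness $t\mapsto t_A\cdot a$ is a well defined natural transformation $\ct(X,-)\to\cv_0(-,A)$. It gives $h\colon M\to A$ with $h\eta=a$. For a symbol $f:(Y,W)$ and $r\in\ct(X,Z\otimes Y)$ we have
$$h(f_M\cdot r)=(f^Z(r))_A\cdot a=f_A\cdot(r_A\cdot a)=f_A\cdot(hr),$$
so $h$ is a homomorphism. It is unique by the bijection and Lemma~\ref{natural}(1).
\end{proof}

\begin{theo}\label{completeness}
Let $\EE$ be a $\lambda$-ary glued theory. A $\lambda$-ary glued equation holds in all models of $\EE$ if and only if it is derivable from $\EE$.
\end{theo}
\begin{proof}
We have noted soundness. Suppose that $(s=t)$, of arity $(X,Y)$, holds in all models. If $s$ and $t$ are well formed, then $s_{M_X}\cdot\eta=t_{M_X}\cdot\eta$, and the equation is derivable by Proposition~\ref{term-model}.

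It remains to see that a term defined in all models is well formed. We argue by induction on the term; by (1) and (2) we need only consider $\langle t_i\rangle_c$. The $t_i$ are well formed by induction. So the compatibility equations are equations between well formed terms, and they hold in all models. They are derivable by the first paragraph, and (5) applies.
\end{proof}

\begin{rem}
Taking $\EE$ empty in Proposition~\ref{term-model} shows that each $\lambda$-ary extended term is represented by a glued term. So Theorem~\ref{completeness} applies to all the equational theories of \cite{RT}.
\end{rem}

\section{Enriched Birkhoff subcategories}\label{birkhoff-section}

A $\lambda$-ary language is $\kappa$-ary for every regular $\kappa\geq\lambda$. A {\em glued equation}, without qualification, is one which is $\kappa$-ary for some such $\kappa$.

\begin{propo}\label{closure}
The models of a class of glued equations form a Birkhoff subcategory of $\Str(\LL)$. It is $\lambda$-Birkhoff if the equations are $\lambda$-ary.
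\end{propo}
\begin{proof}
Powers are covered by Lemma~\ref{natural}(2). Let $A$ be obtained from structures $B_k$ by one of the other constructions. Suppose that $s,t:(X,Y)$ are defined in $A$ and that $(s=t)$ holds in each $B_k$. Then it holds in $A$, by Lemma~\ref{natural}(1). Indeed, for products and substructures the morphisms $A^Y\to B_k^Y$ are jointly monic. For split quotients, and for $\lambda$-filtered colimits when $X\in\cv_\lambda$, the morphisms $B_k^X\to A^X$ are jointly epic.

Applying this to compatibility equations shows, by induction on terms, that a term defined in each $B_k$ is defined in $A$. The result follows.
\end{proof}

\begin{theo}\label{birkhoff}
Let $\LL$ be any $\lambda$-ary language. The Birkhoff subcategories of $\Str(\LL)$ are exactly the classes defined by glued equations. The $\lambda$-Birkhoff subcategories are exactly those defined by $\lambda$-ary glued theories.
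\end{theo}
\begin{proof}
Let $\cl$ be a Birkhoff subcategory. For a regular $\kappa\geq\lambda$, let $\EE_\kappa$ be the set of $\kappa$-ary glued equations which hold throughout $\cl$. We claim that the free model $M_X$ of $\EE_\kappa$ on $X\in\cv_\kappa$ lies in $\cl$.

As $\cl$ is closed under products and subobjects in a locally presentable category, $FX$ has a reflection $\rho\colon FX\to P$ into $\cl$, and $\rho$ is a strong epimorphism. Since $P$ is a model, $\rho$ factors through a homomorphism $c\colon M_X\to P$, which is again a strong epimorphism. We show that $c$ is monic.

Take two morphisms $Y\to M_X$, with $Y\in\cv_\kappa$, which $c$ identifies. By Proposition~\ref{term-model} they are given by well formed terms $s$ and $t$. These are defined throughout $\cl$, and $s_P\cdot\rho\eta=t_P\cdot\rho\eta$. Let $A\in\cl$ and $a\colon Z\otimes X\to A$. Since $A^Z\in\cl$, the transpose $X\to A^Z$ extends along $\rho\eta$ to a homomorphism $P\to A^Z$. Lemma~\ref{natural} then gives $s_A\cdot a=t_A\cdot a$. Hence $(s=t)$ belongs to $\EE_\kappa$, and the two morphisms are equal. So $c$ is invertible, which proves the claim.

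Now let $A$ satisfy $\EE_\kappa$ for every $\kappa$. Choose $\kappa$ such that the underlying object $X$ of $A$ is in $\cv_\kappa$. Then $A$ is a $\cv$-split quotient of $M_X$, so $A\in\cl$.

Next suppose that $\cl$ is $\lambda$-Birkhoff and that $A$ satisfies $\EE_\lambda$. Write the underlying object of $A$ as a $\lambda$-filtered colimit of objects $X_i\in\cv_\lambda$. The colimit of the free models $M_{X_i}$ of $\EE_\lambda$ lies in $\cl$. The induced homomorphism from it to $A$ is split in $\cv$ by the colimit of the units. So again $A\in\cl$. The converse statements are Proposition~\ref{closure}.
\end{proof}

This covers the bases $\CMet$ and $\CPO$, which are out of reach in \cite[A.3]{RT}.

\section{The axiom of choice}\label{choice-section}

We now ask when Birkhoff's theorems hold without gluing. For the completeness theorem we must first fix the rules.

\begin{defi}\label{elementary}
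Let $\EE$ be a set of extended equations. Its {\em elementary consequences} are the extended equations obtained from $\EE$ by reflexivity, symmetry, transitivity and the following rules, in which arities may be arbitrary objects of $\cv$.
\begin{enumerate}
\item[(E1)] From $t=t'$ infer $t^Z=t'^Z$. From $s=s'$ and $t=t'$ infer $s(t)=s'(t')$.
\item[(E2)] For a jointly epic family $(y_i)$, from $y_i(s)=y_i(t)$ for all $i$ infer $s=t$.
\item[(E3)] Let $e$ be the coequalizer of $p_1,p_2$, and let $ek_1=ek_2$. From $p_1(t)=p_2(t)$ infer $k_1(t)=k_2(t)$.
\end{enumerate}
The elementary rules are {\em complete} for a $\lambda$-ary theory $\EE$ if every $\lambda$-ary extended equation which holds in all models of $\EE$ is an elementary consequence.
\end{defi}

Without (E3), this is the Equational Metalogic of Fiore and Hur~\cite{FH,F} in the present setting. Rule (E3) allows reasoning about equality inside $\cv$; over $\Pos$, for instance, it provides antisymmetry. Including it makes our incompleteness results stronger.

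\subsection{Local splittings}

For $e\colon A\to B$, let $S_e\to I$ be the pullback of $e^B\colon A^B\to B^B$ along the morphism $I\to B^B$ naming the identity. We call $S_e$ the {\em object of sections} of $e$.

\begin{defi}
The morphism $e$ is {\em locally split} if $S_e\to I$ is an epimorphism. We say that $\cv$ satisfies {\em $\lambda$-choice} if the coequalizer of every parallel pair in $\cv_\lambda$ is locally split.
\end{defi}

By a {\em cover} we mean a jointly epic set of morphisms $z\colon Z\to I$ in $\cv_\lambda$ which is closed under precomposition and under $\lambda$-small coproducts of domains. Let $p\colon N\to Q$ and $b\colon Y\to Q$, with $Y\in\cv_\lambda$. We say that $b$ {\em lifts over} $z$ if
$$b(z\otimes Y)\colon Z\otimes Y\to Q$$
factors through $p$. The set of all such $z$ has the two closure properties of a cover. If it is jointly epic, we say that $b$ {\em lifts locally} along $p$. Thus, for $B\in\cv_\lambda$, a morphism $e\colon A\to B$ is locally split exactly when $\id_B$ lifts locally along it.

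Jointly epic families are preserved by $-\otimes Y$. So if the $z$ are jointly epic, and for each $z$ we are given a jointly epic family of morphisms $w\colon W\to I$, then the morphisms $w\otimes z$ are jointly epic.

\begin{lemma}\label{covers}
Assume $\lambda$-choice.
\begin{enumerate}
\item Every $b\colon Y\to Q$ with $Y\in\cv_\lambda$ lifts locally along every regular epimorphism $q\colon N\to Q$.
\item If $\lambda=\omega$, or if $\cv$ is a topos or an abelian category, then
\begin{equation}\tag{P}
\text{an intersection of fewer than $\lambda$ covers is a cover.}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (F2), $q$ is a $\lambda$-filtered colimit of coequalizers $e_i\colon A_i\to B_i$ of pairs in $\cv_\lambda$. The morphism $b$ factors through some $B_i$, and then lifts over every $z$ over which $\id_{B_i}$ lifts along $e_i$.

(2) The intersection of two covers contains $w\otimes z$ for all $w$ in the first and $z$ in the second. So it is a cover, which settles the case $\lambda=\omega$.

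Let $\cv$ be a topos or abelian. The images of the members of a cover form a $\lambda$-directed family of subobjects with colimit $I$. As $I$ is $\lambda$-presentable, the cover contains an epimorphism. Given fewer than $\lambda$ covers, choose such an epimorphism $z_i\colon Z_i\to I$ in each. By (1), the identity of $\sum_iI$ lifts locally along $\sum_iz_i$. If it lifts over $w$, then $\sum_iw$ factors through $\sum_iz_i$, and so $w$ factors through each $z_i$. In a topos this is because $z_i$ is the pullback of $\sum_iz_i$ along the $i$-th injection. In the abelian case, compose with the projection onto $Z_i$. So these $w$, which are jointly epic, lie in the intersection.
\end{proof}

\begin{rem}\label{projective}
By (1), $\lambda$-choice holds exactly when all regular epimorphisms between $\lambda$-presentable objects are locally split. In a topos or an abelian category it says that $(-)^X$ preserves epimorphisms for each $X\in\cv_\lambda$. For one direction, apply (1) to morphisms $Y\otimes X\to Q$. For the other, $S_e\to I$ is a pullback of $e^B$.
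\end{rem}

\subsection{Elimination of gluing}

In this subsection $\cv$ is any base satisfying $\lambda$-choice and (P), and $\LL$ is $\lambda$-ary.

\begin{lemma}\label{strong-lifts}
Every morphism $Y\to M$ with $Y\in\cv_\lambda$ lifts locally along every strong epimorphism $p\colon N\to M$ of $\Str(\LL)$.
\end{lemma}
\begin{proof}
The morphisms which lift locally along $p$ form a subfunctor of $\cv_0(-,M)$. We check the condition in (F1), for which it suffices to consider coproducts and coequalizers. For $\lambda$-small coproducts it follows from (P).

Let $e\colon Y\to Y'$ be a coequalizer in $\cv_\lambda$, and let $b\colon Y'\to M$ be such that $be$ lifts locally. Suppose that $\ell\colon W\otimes Y\to N$ is a lift of $be$ over $w$, and that $\sigma\colon Z\otimes Y'\to Y$ satisfies $e\sigma=z\otimes Y'$. Then
$$p\,\ell\,(W\otimes\sigma)=b\,(w\otimes z\otimes Y').$$
By $\lambda$-choice the morphisms $w\otimes z$ so obtained are jointly epic, so $b$ lifts locally.

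The subfunctor is therefore represented by a subobject $M'$ of $M$, through which $p$ factors. Let $f:(X,Y)$ be a symbol and $a\colon W\otimes X\to M$ with $W\in\cv_\lambda$. If $\ell$ is a lift of $a$ over $z$, then $f_N\cdot\ell$ is a lift of $f_M\cdot a$ over $z$. Hence $M'$ is a substructure. As $p$ is a strong epimorphism, $M'=M$.
\end{proof}

\begin{propo}\label{choice-regular}
Every strong epimorphism in $\Str(\LL)$ is regular.
\end{propo}
\begin{proof}
Factor a strong epimorphism $p\colon N\to M$ as $mp'$, where $p'\colon N\to N'$ is the coequalizer of its kernel pair. It suffices to show that $m$ is monic. Let $b,b'\colon Y\to N'$ satisfy $mb=mb'$, with $Y\in\cv_\lambda$. By Lemma~\ref{strong-lifts} they have lifts $\ell,\ell'$ along $p'$ over each member $z$ of a common cover. From $p\ell=p\ell'$ we get $p'\ell=p'\ell'$, that is, $b(z\otimes Y)=b'(z\otimes Y)$. Hence $b=b'$.
\end{proof}

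For completeness we need to turn a congruence into a model. The quotient taken in $\cv$ need not be a structure, so we enlarge it by a version of the plus construction of sheaf theory.

\begin{lemma}\label{plus}
Let $N$ be a structure and $q\colon N\to Q$ a regular epimorphism in $\cv$. Assume that $q\ell=q\ell'$ implies $q(f_N\cdot\ell)=q(f_N\cdot\ell')$, for every symbol $f:(X,Y)$ and all $\ell,\ell'\colon Z\otimes X\to N$ with $Z\in\cv_\lambda$. Then there is a structure $P$ and a monomorphism $i\colon Q\to P$ such that $iq$ is a homomorphism, along which every morphism from a $\lambda$-presentable object lifts locally.
\end{lemma}
\begin{proof}
For a cover $\cu$, let $Q^\cu$ be the limit of the objects $Q^Z$, for $z\colon Z\to I$ in $\cu$. A morphism $Y\to Q^\cu$ is a family $x_z\colon Z\otimes Y\to Q$ which is natural in $z\in\cu$. Let $P$ be the colimit of the $Q^\cu$ under restriction; it is $\lambda$-directed by (P). So, for $Y\in\cv_\lambda$, a morphism $x\colon Y\to P$ is given by such a family, two families being identified if they agree on a smaller cover. The largest cover contains $\id_I$ and gives $i\colon Q\to P$. This is monic because covers are jointly epic.

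Let $x$ be given by $(x_z)_{z\in\cu}$. For $z,z'\in\cu$, naturality gives
$$x_{z'}(Z'\otimes z\otimes Y)=x_{z'\otimes z}=x_z(z'\otimes Z\otimes Y).$$
This says that $x(z\otimes Y)=ix_z$. By Lemma~\ref{covers}(1), $x_z$ lifts locally along $q$. If it lifts over $w$, then $x_{w\otimes z}$ factors through $q$. Hence those $z\in\cu$ for which $x_z$ factors through $q$ form a cover. After shrinking $\cu$ we can thus write $x_z=q\ell_z$ for all $z$. In particular $x$ lifts locally along $iq$.

Given $f:(X,Y)$ and $x\colon W\otimes X\to P$ with $W\in\cv_\lambda$, represent $x$ in this form, and let $f_P\cdot x$ be given by the family $q(f_N\cdot\ell_z)$. By the assumption on $q$, these morphisms do not depend on the choice of the $\ell_z$. It follows that they are natural in $z$, and that $f_P\cdot x$ is independent of the representative and natural in $W$. This defines $f_P$, and $iq$ is a homomorphism by construction.
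\end{proof}

\begin{propo}\label{choice-complete}
The elementary rules are complete for every $\lambda$-ary theory $\EE$.
\end{propo}
\begin{proof}
Fix $X\in\cv_\lambda$ and put $N=FX$, so that morphisms $Y\to N$ are extended terms of arity $(X,Y)$. By (E1), (E2) and (F1), there is a subobject $R$ of $N\times N$ such that, for $Y\in\cv_\lambda$, a pair $(s,t)\colon Y\to N\times N$ factors through $R$ exactly when $(s=t)$ is an elementary consequence of $\EE$. Let $q\colon N\to Q$ be the coequalizer of $R\rightrightarrows N$ in $\cv$.

We claim that $qs=qt$ implies that $(s,t)$ factors through $R$. By (F2) there are a pair $p_1,p_2\colon A'\to A$ in $\cv_\lambda$ with coequalizer $e$, a morphism $r\colon A\to N$ such that $(rp_1,rp_2)$ factors through $R$, and $k_1,k_2\colon Y\to A$, such that
$$s=rk_1,\qquad t=rk_2,\qquad ek_1=ek_2.$$
The claim now follows from (E3).

For an extended term $u:(Y,W)$ and $\ell\colon Z\otimes Y\to N$, the morphism $u_N\cdot\ell$ is the term $u^Z(\ell)$. So by (E1) and the claim, Lemma~\ref{plus} applies, and gives $iq\colon N\to P$. By (E1) again, $q(u_N\cdot\ell)=q(v_N\cdot\ell)$ for every axiom $(u=v)$. Each $a\colon Z\otimes Y\to P$ with $Z\in\cv_\lambda$ lifts locally along $iq$, so $u_P\cdot a$ and $v_P\cdot a$ agree over a cover and are equal. Thus $P$ is a model of $\EE$.

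If $(s=t)$ holds in all models, then $iqs=s_P\cdot(iq\eta)=t_P\cdot(iq\eta)=iqt$. As $i$ is monic, the claim shows that $(s=t)$ is an elementary consequence.
\end{proof}

\subsection{Counterexamples}

We now show how a failure of choice makes both theorems fail. We need one tool for each.

\begin{lemma}\label{span}
Let $h\colon N\to K$ and $r\colon N\to M$ be homomorphisms, with $r$ a split epimorphism in $\cv$. Assume that $ha=hb$ implies $ra=rb$, for all $a,b\colon Z\to N$ in $\cv$. Then every extended equation which holds in $K$ holds in $M$.
\end{lemma}
\begin{proof}
Let $(s=t)$ hold in $K$. Each $a\colon Z\otimes X\to M$ is of the form $r\ell$. We have $h(s_N\cdot\ell)=h(t_N\cdot\ell)$, and therefore $s_M\cdot a=r(s_N\cdot\ell)=r(t_N\cdot\ell)=t_M\cdot a$.
\end{proof}

\begin{exam}
The class of Example~\ref{cat-example} is not defined by extended equations. Let $M$ be freely generated by composable arrows $a,b$ and an arrow $c$ parallel to $ba$. Put $N=M+(\mathbf 2+\mathbf 2+\mathbf 2)$ and $K=M+\mathbf 3$, with the evident chosen arrows in the second summands. The homomorphism $N\to K$ identifies only objects and their identities, and these are also identified by the retraction $N\to M$. Since $K$ is in the class and $M$ is not, Lemma~\ref{span} applies. So over $\Cat$ the variety theorem already fails for three constants.
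\end{exam}

\begin{lemma}\label{modulo}
Let $N$ be a structure and $q\colon N\to Q$ a morphism of $\cv$ such that, for each symbol $f:(X,Y)$, the morphism $f_N$ factors through $q^X$. Say that $(s=t)$, of arity $(X,Y)$, holds {\em modulo} $q$ if $q^Ys_N=q^Yt_N$. If the equations of $\EE$ hold modulo $q$, so do their elementary consequences.
\end{lemma}
\begin{proof}
The kernel pair $R$ of $q$ is a substructure of $N\times N$, and $(s=t)$ holds modulo $q$ exactly when $(s_N,t_N)$ factors through $R^Y$. Extended terms are natural in structures, so they preserve $R$. This gives the rule for composites, and the rule for powers is clear. Rule (E2) holds since the $Q^{y_i}$ are jointly monic. For (E3), the premise says that $q^Yt_N$ factors through the equalizer $Q^e$ of $Q^{p_1}$ and $Q^{p_2}$, and $Q^{k_1}Q^e=Q^{k_2}Q^e$.
\end{proof}

For the rest of this subsection, fix a pair $p_1,p_2\colon A'\to A$ in $\cv_\lambda$ with coequalizer $e\colon A\to B$. Write $P_+=P+1$, where $1$ is the terminal object, and regard $P_+$ as pointed by the second summand. Put $O=I_+$. For any $P$, let
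$$\nu_P\colon O\to(P_+)^P$$
name the injection $P\to P_+$ on the summand $I$, and be constant at the base point on the summand $1$. Then $(e_+)^A\nu_A=(B_+)^e\nu_B$.

If $\cv$ is extensive, $e$ is the pullback of $e_+$ along $B\to B_+$. If $\cv$ is additive, then $P_+=P$. In both cases, since $(-)^B$ preserves pullbacks,
\begin{equation}\label{sections}
S_e\to I\text{ is the pullback of }(e_+)^B\text{ along }\nu_B|_I\colon I\to(B_+)^B.
\end{equation}

Our structures will be products $P=P_0\times P_1\times P_2$ of three pointed objects. The base points give sections $\iota_k\colon P_k\to P$ of the projections, and these commute with products of pointed maps. So a morphism such as $P_0\times P_1^B\to P_2$ induces an operation $P\times P^B\to P$, by projecting and then composing with $\iota_2$. Three pointed maps commuting with such morphisms give a homomorphism for the induced operations.

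\begin{propo}\label{no-variety}
Let $\cv$ be extensive or additive, and suppose that $e$ is not locally split. Then the language
$$u:(I,A),\qquad f:(I+B,I),\qquad g:(I,I)$$
has a $\lambda$-Birkhoff subcategory which is not defined by any class of extended equations.
\end{propo}
\begin{proof}
Let $\bar u:(I,B)$ be obtained by gluing $u$ along the coequalizer $e$. It is defined when $p_1(u)=p_2(u)$, and then $e(\bar u)=u$. Let $\cl$ be the class of models of
$$f(\langle\id_I,\bar u\rangle)=g.$$
It is $\lambda$-Birkhoff by Proposition~\ref{closure}.

Choose $\gamma_1\neq\gamma_2\colon I\to C$ which agree on $S_e$, and extend them to pointed maps $\gamma_1,\gamma_2\colon O\to C_+$. The extensions are distinct, because coproduct injections are monic. We define three structures, all with $P_0=O$, by giving morphisms $u\colon O\to P_1^A$, $f\colon O\times P_1^B\to P_2$ and $g\colon O\to P_2$.
$$
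\begin{array}{c|ccccc}
 & P_1 & P_2 & u & f & g\\ \hline
N & A_+ & C_++(O\times(A_+)^B)+O & \nu_A & \mathrm{in}_2 & \mathrm{in}_3\\
K & B_+ & C_++(O\times(B_+)^B) & (B_+)^e\nu_B & \mathrm{in}_2 & \mathrm{in}_2(\id,\nu_B)\\
M & 1 & C_+ & ! & \gamma_1\mathrm{pr}_O & \gamma_2
\end{array}
$$
In each case $P_2$ has the base point of $C_+$. In $K$ the term $\bar u$ is induced by $\nu_B$, so $K\in\cl$. In $M$ the two sides of the equation are induced by $\gamma_1$ and $\gamma_2$, so $M\notin\cl$.

Let $h\colon N\to K$ have the components $\id$, $e_+$ and
$$h_2=\big[\,\mathrm{in}_1,\ \mathrm{in}_2(O\times(e_+)^B),\ \mathrm{in}_2(\id,\nu_B)\,\big].$$
Let $r\colon N\to M$ have the components $\id$, $!$ and
$$r_2=\big[\,\id,\ \gamma_1\mathrm{pr}_O,\ \gamma_2\,\big].$$
Both are homomorphisms, and $r$ is split in $\cv$. By Lemma~\ref{span}, it remains to show that $h_2a=h_2b$ implies $r_2a=r_2b$ for $a,b\colon Z\to N_2$; the other two components are trivial.

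Let $\pi\colon G\to O$ be the pullback of $(e_+)^B$ along $\nu_B$. By \eqref{sections}, $G=S_e$ in the additive case. In the extensive case, $G$ is the coproduct of $S_e$ and an object lying over the base point. Either way $\gamma_1\pi=\gamma_2\pi$.

Suppose that $\cv$ is extensive. By decomposing $Z$, we may assume that each of $a$ and $b$ lands in one of the three summands of $N_2$, and that $Z$ is not initial. If one of them lands in $C_+$, so does the other, and $a=b$. Otherwise they have the same component $x\colon Z\to O$. If they land in the same summand, then $r_2a=r_2b$ at once. If they land in different summands, then $x$ factors through $\pi$, so $\gamma_1x=\gamma_2x$ and again $r_2a=r_2b$.

Suppose that $\cv$ is additive. We may take $b=0$ and write $a=(c,(x,\sigma),x')$. Then
$$0=h_2a=(c,\ x+x',\ e^B\sigma+\nu_Bx').$$
So $c=0$, $x=-x'$, and $x'$ factors through $\pi$. Hence $r_2a=\gamma_2x'-\gamma_1x'=0$.
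\end{proof}

For the second counterexample, consider the morphisms
$$\epsilon=(B_+)^e(e_+)^B\colon(A_+)^B\to(B_+)^A,\qquad\hat e=(B_+)^e\nu_B|_I\colon I\to(B_+)^A.$$

\begin{propo}\label{no-completeness}
Let $\cv$ be arbitrary. Suppose that there are $\gamma,\gamma'\colon(B_+)^A\to C$ with $\gamma\epsilon=\gamma'\epsilon$ and $\gamma\hat e\neq\gamma'\hat e$. In the language $u:(I,A)$ and $k,k':(A,I)$, the theory
$$p_1(u)=p_2(u),\qquad k(e)=k'(e)$$
has $k(u)=k'(u)$ as a consequence, but not as an elementary consequence.
\end{propo}
\begin{proof}
In a model the glued term $\bar u$ is defined, so
$$k(u)=k(e(\bar u))=k'(e(\bar u))=k'(u).$$
Point $C$ by the image under $\gamma$ of the constant map at the base point. Let $N=O\times A_+\times C$. Let $u_N$ be induced by $\nu_A$, and let $k_N$ and $k'_N$ be induced by
$$\gamma(e_+)^A,\ \gamma'(e_+)^A\colon(A_+)^A\to C.$$
Let $q=O\times e_+\times C$. Then the hypothesis of Lemma~\ref{modulo} is satisfied. The first axiom holds modulo $q$ because $(e_+)^A\nu_A=(B_+)^e\nu_B$ and $ep_1=ep_2$. The second holds because $\gamma\epsilon=\gamma'\epsilon$.

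If $k(u)=k'(u)$ held modulo $q$, then restricting along $I\to O\to N$ and projecting to $C$ would give $\gamma\hat e=\gamma'\hat e$. So it is not an elementary consequence.
\end{proof}

\subsection{Main results}

To compare the hypotheses of the last two propositions we use the following condition on $\cv$.
\begin{enumerate}
\item[(D)] Let $p\colon W\to Y$ and $y\colon I\to Y$. If any two morphisms out of $Y$ which agree on $p$ also agree on $y$, then the pullback of $p$ along $y$ is an epimorphism.
\end{enumerate}
It holds if every morphism factors as a pullback-stable epimorphism followed by a regular monomorphism. This is the case in toposes, in abelian categories and in $\Pos$. It also holds in $\Cat$ and $\Gpd$, since an object outside the image of $p$ is detected by two functors into the free isomorphism.

\begin{theo}\label{main}
Let $\cv$ be extensive or additive. Assume that $\lambda=\omega$, or that $\cv$ is a topos or an abelian category. The following are equivalent:
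\begin{enumerate}
\item for every $\lambda$-ary $\LL$, every Birkhoff subcategory of $\Str(\LL)$ is defined by extended equations;
\item for every $\lambda$-ary $\LL$, every $\lambda$-Birkhoff subcategory of $\Str(\LL)$ is defined by $\lambda$-ary extended equations;
\item for every $\lambda$-ary $\LL$, strong epimorphisms in $\Str(\LL)$ are regular;
\item $\cv$ satisfies $\lambda$-choice.
\end{enumerate}
They imply the following condition, and are equivalent to it if $\cv$ satisfies {\rm(D)}:
\begin{enumerate}\setcounter{enumi}{4}
\item the elementary rules are complete for every $\lambda$-ary theory.
\end{enumerate}
\end{theo}
\begin{proof}
Under (4), condition (P) holds by Lemma~\ref{covers}. So (4) implies (3) and (5), by Propositions~\ref{choice-regular} and~\ref{choice-complete}. By Theorem~\ref{RT}, (3) implies (1) and (2). By Proposition~\ref{no-variety}, each of (1) and (2) implies (4).

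Assume (5) and (D), and let $e$ be the coequalizer of a pair in $\cv_\lambda$. By Proposition~\ref{no-completeness}, two morphisms which agree on $\epsilon$ agree on $\hat e$. So the pullback of $\epsilon$ along $\hat e$ is an epimorphism. Since $(B_+)^e$ is monic, this pullback is $S_e\to I$, by \eqref{sections}. Hence (4) holds.
\end{proof}

Below, ``Birkhoff's theorems'' are statements (1) and (5).

\begin{coro}
Over a Grothendieck topos $\cv$ with its cartesian structure, each of Birkhoff's theorems holds for all languages if and only if $\cv$ satisfies the internal axiom of choice. Over the category of modules of a commutative ring $R$, each holds for all finitary languages if and only if $R$ is von Neumann regular, and for all languages if and only if $R$ is semisimple.
\end{coro}
\begin{proof}
Apply Theorem~\ref{main} and Remark~\ref{projective}, for $\lambda=\omega$ or for all sufficiently large $\lambda$. The internal axiom of choice says that every functor $(-)^X$ preserves epimorphisms. For modules this functor preserves epimorphisms exactly when $X$ is projective. All finitely presented modules are projective exactly when $R$ is von Neumann regular, and all modules are exactly when $R$ is semisimple.
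\end{proof}

By Diaconescu's theorem~\cite{Di}, in its internal form, either of Birkhoff's theorems for all languages therefore forces a topos to be Boolean.

\begin{coro}
Over each of $\Pos$, $\CPO$, $\Met$, $\CMet$, $\Cat$, $\Gpd$, $\SSet$ and $\Ab$, each of Birkhoff's theorems fails for a language with three symbols.
\end{coro}
\begin{proof}
Over $\Ab$ take $e\colon\mathbb Z\to\mathbb Z/2$, for which $S_e\to I$ is the inclusion of $2\mathbb Z$. The other bases are extensive and have $I=1$. Let $J$ be the two-element chain, the space with two points at distance $1$, the free isomorphism, or $\Delta[1]$, as appropriate. Let $e\colon J+J\to B$ join the end of the first copy to the beginning of the second. It has no section, so $S_e$ is empty. In all cases Proposition~\ref{no-variety} applies.

So does Proposition~\ref{no-completeness}. Where (D) holds, this follows as in the proof of Theorem~\ref{main}. In $\CPO$, $\Met$ and $\CMet$, the object $(B_+)^A$ is finite and $\hat e$ is a point outside the image of $\epsilon$. On a finite poset or metric space there are two morphisms which differ only at any given point.
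\end{proof}

\begin{exams}
Choice does not require regular epimorphisms to split.
\begin{enumerate}
\item It holds, for every $\lambda$, for $G$-sets, for complexes of vector spaces, and for the linear representations of a finite group in any characteristic. In each case all the functors $(-)^X$ preserve epimorphisms.
\item Let $\Gra$ be the cartesian closed category of sets with a symmetric relation. Its epimorphisms are the maps which are surjective on vertices, and the vertices of $S_e$ are the sections of $e$ on vertices. So $\omega$-choice holds, although $S_e$ may have no edges. Birkhoff's theorems therefore hold for all finitary languages over $\Gra$.
\end{enumerate}
\end{exams}

\appendix

\section{A remark on Banach spaces}\label{banach}

In \cite[5.17]{RT} it is asked for a convenient equational theory over $\Met$ whose models form the $\Met$-category $\Ban$ of Banach spaces and linear contractions. No such theory exists, even with gluing. Indeed $\Mod(\EE)$ always has powers, by Proposition~\ref{closure}, and $\Ban$ does not.

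To see this for real scalars, let $J$ have two points at distance $1$, and suppose that $P$ is a power of $\mathbb R$ by $J$. The counit consists of two functionals $a,b$ on $P$. Homming out of $\mathbb R$ shows that $x\mapsto(ax,bx)$ is an isometry from the unit ball of $P$ onto
$$H=\{(s,t)\in[-1,1]^2: |s-t|\leq1\}$$
with the maximum metric. The element $x$ sent to $(\frac12,-\frac12)$ then has norm $\frac12$. So $2x$ is in the unit ball, but its image $(1,-1)$ is not in $H$. The complex case is the same. The monadicity of the unit ball functor~\cite{R} is thus a fact about the underlying ordinary categories only.

\end{document}
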